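\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gX}{\langle X\rangle_{\otimes}}
\newcommand{\gM}{\langle M\rangle_{\otimes}}

\title{A direct approach to solution algebras and solution fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Nagy and Szamuely on Andr\'e's solution algebras. The first says that solution fields of an iterative differential module correspond to observable subgroup schemes of its Galois group scheme. The second says that solution algebras in a tensor category correspond to affine quasi-homogeneous schemes. Both are derived from one lemma on direct sums of a simple module. The field of constants is arbitrary, and the group schemes need not be reduced.
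\end{abstract}

\maketitle

\section{Introduction}

A linear differential equation over a differential field $K$ has a Picard--Vessiot field $J$, obtained by adjoining a full system of solutions. The differential fields between $K$ and $J$ are classified by the closed subgroups of the Galois group $G$. Such a field need not be generated by solutions of linear equations: it may only contain quotients of them. For algebraically closed constants of characteristic $0$, Andr\'e \cite{andre} proved that it is so generated exactly when the corresponding subgroup $H$ is \emph{observable}, meaning that $G/H$ is quasi-affine. He also classified the algebras generated by solutions in terms of affine $G$-varieties with a dense orbit.

Nagy and Szamuely \cite{NS} generalized both results. Their first theorem concerns the iterative differential modules (ID-modules) of Matzat and van der Put \cite{MvdP}. Let $M$ be a finite-dimensional ID-module over an ID-field $K$ of any characteristic. Let $P$ be a Picard--Vessiot ring for $M$, with fraction field $J$ and Galois group scheme $G$. An intermediate ID-field $L$ of $J|K$ is a \emph{solution field} if it is generated over $K$ by the image of an ID-morphism $N\to L$, for some $N$ in the tensor category $\gM$ generated by $M$.

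\begin{theorem}[= Theorem \ref{fields}]\label{introfields}
An intermediate ID-field of $J|K$ is a solution field if and only if the corresponding closed subgroup scheme of $G$ is observable.
\end{theorem}

This is (\cite{NS}, Theorems 1.1 and 5.13). The proof given there uses the Tannakian equivalence for $\gM$, the Galois correspondence of Maurischat \cite{Mau10}, and a characterization of observable subgroup schemes that passes through a theorem of Alper and Easton \cite{AE} on extending representations. Our proof quotes none of these. A regular function on $G$ is a constant of $P\otimes_KP$. So if $G/H$ is quasi-affine, we can write its coordinate functions as tensors $\sum_j p_{ij}\otimes q_j$ with the $q_j$ linearly independent. The elements $p_{ij}$ are then the solutions that generate the field. The only Galois theory needed is a lemma of a few lines: each intermediate ID-field is the fixed field of a single scheme-valued point of $G$.

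The second theorem concerns a dualizable object $X$ of a tensor category over a field $k$. Let $P$ be a Picard--Vessiot ring for $X$, with fibre functor $\omega$ and Galois group scheme $G$. The definitions are recalled in Sections \ref{secsolv} and \ref{secalg}.

\begin{theorem}[= Theorem \ref{algebras}]\label{introalgebras}
The functor $S\mapsto\Spec\omega(S)$ is an anti-equivalence from solution algebras for $\gX$ to affine quasi-homogeneous $G$-schemes of finite type over $k$. Under it, embeddings of $S$ in $P$ correspond to $k$-points with schematically dense orbit.
\end{theorem}

This is (\cite{NS}, Theorems 1.2 and 4.5). Nagy and Szamuely apply Tannakian duality, embed the Ind-category of $\gX$ in the ambient category, and use a descent theorem for duals and a characterization of the regular representation. We work instead with subobjects of $P$. The point is that a $G$-stable subspace of $\omega(N)$ comes from an explicit subobject of $N$, namely the common kernel of the solutions $N\to P$ orthogonal to it.

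Several ingredients have earlier sources. The description of $\mathcal O(G)$ as the constants of $P\otimes_KP$, and the use of the map to $J\otimes_LJ$, come from Takeuchi's theory \cite{Tak}, which builds on Sweedler \cite{Sw}. Lemma \ref{point} is the part of his argument that needs no corings or Hopf ideals. Lemma \ref{key} is standard. Versions of it and of Propositions \ref{regular} and \ref{compare} appear in Maurischat's categorical theory \cite{Mau17} and in \cite{NS}. Proposition \ref{subobjects} is a case of Tannakian duality \cite{DM}, and its proof may be seen as a concrete form of the comonadic argument in \cite{Del}.

Section \ref{secsolv} contains the common lemma. Sections \ref{secalg} and \ref{secfields} prove Theorems \ref{introalgebras} and \ref{introfields} respectively, and can be read independently of each other. Section \ref{secpv} is not used in these proofs. It checks that the usual definitions of a Picard--Vessiot ring agree, and that one may start from a fibre functor instead.

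\section{Solvable objects}\label{secsolv}

Let $k$ be a field. All rings are commutative. As in \cite{NS}, let $\cC$ be a $k$-linear abelian symmetric monoidal category with small colimits, preserved by $\otimes$ in each variable. Its unit $1$ is assumed simple, with endomorphism field $k$. We also assume that $\cC$ is \emph{pointed}: it has a faithful exact tensor functor $\vartheta$, preserving colimits, to the modules over some ring. Hence filtered colimits are exact in $\cC$, and the subobjects of an object form a set.

Fix a dualizable object $X$. A \emph{tensor construction} is a finite direct sum of objects $X^{\otimes i}\otimes(X^\vee)^{\otimes j}$. Their subquotients form the full subcategory $\gX$. Let $\cT$ be the full subcategory of objects that are the sum of their subobjects lying in $\gX$.

Fix also a ring $P\neq0$ in $\cC$ with the following properties.
\begin{enumerate}
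\item[(P1)] The functor $P\otimes-$ is faithful and exact, and the only ideals of $P$ are $0$ and $P$.
\item[(P2)] $\Hom_\cC(1,P)=k$.
\item[(P3)] The $P$-module $P\otimes X$ is a direct sum of copies of $P$.
\end{enumerate}
The sum in (P3) is finite, because $\vartheta(X)$ is finitely generated. The ring $P$ is a \emph{Picard--Vessiot ring} in the sense of \cite{NS} if it is also \emph{minimal}: every homomorphism to $P$ from a ring satisfying (P1)--(P3) is an isomorphism. Minimality is not needed in this section or the next.

\begin{lemma}\label{key}
The functor $V\mapsto P\otimes_kV$ from $k$-vector spaces to $P$-modules in $\cC$ is exact and fully faithful. Every submodule of $P\otimes_kV$ equals $P\otimes_kW$ for a subspace $W\subset V$.
\end{lemma}

\begin{proof}
Exactness holds because exact sequences of vector spaces split. The module $P$ is simple, so a morphism $P\to P\otimes_kV$ lands in $P\otimes_kV_0$ for some finite-dimensional $V_0\subset V$. By (P2) we get $\Hom_P(P,P\otimes_kV)=V$, which gives full faithfulness.

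Given a submodule $U$, use Zorn's lemma to choose a subspace $V'\subset V$ maximal with $U\cap(P\otimes_kV')=0$. For $0\ne v\in V$, the simple module $P\otimes_kkv$ meets $U\oplus(P\otimes_kV')$ by maximality, and so lies in it. Thus $U$ is the kernel of a projection $P\otimes_kV\to P\otimes_kV'$. This projection comes from a linear map $V\to V'$, whose kernel is the required $W$.
\end{proof}

An object $N$ is \emph{solvable} if $P\otimes N\cong P\otimes_kV$ as $P$-modules for some $V$. Put $\omega(N)=\Hom_\cC(1,P\otimes N)$. By the lemma, for solvable $N$ the natural map
\begin{equation}\label{triv}
P\otimes_k\omega(N)\longrightarrow P\otimes N
\end{equation}
is an isomorphism. By (P1) and the lemma, solvable objects are stable under subobjects, quotients, direct sums and tensor products, and on them $\omega$ is a faithful exact tensor functor commuting with direct sums. In particular, inclusions between subobjects of a solvable object can be tested after applying $\omega$. So can the property of being a monomorphism or an epimorphism.

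Both $X$ and $X^\vee$ are solvable by (P3). Hence all objects of $\cT$ are solvable, and $\omega(N)$ is finite-dimensional for $N$ in $\gX$. Applying $\omega$ shows that a tensor product of monomorphisms between solvable objects is a monomorphism. It follows that $\gX$ and $\cT$ are stable under tensor products, as well as under subquotients and finite direct sums.

\section{Solution algebras}\label{secalg}

Let $P_0$ be the sum of all subobjects of $P$ lying in $\gX$. It is a subring of $P$, and it contains the image of every morphism from an object of $\cT$ to $P$. Consider the $k$-algebra $A=\omega(P_0)$. The multiplication $P\otimes P_0\to P$ induces an algebra homomorphism $\varepsilon\colon A\to k$. For $N$ in $\cT$, Lemma \ref{key} and (\ref{triv}) give a bijection
\begin{equation}\label{represent}
\Hom_\cC(N,P_0)=\Hom_P(P\otimes N,P)\stackrel\sim\longrightarrow\omega(N)^*,\qquad f\mapsto\varepsilon\circ\omega(f).
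\end{equation}
Write $f_\lambda\colon N\to P_0$ for the solution attached to a linear form $\lambda$. The formula shows that $f_\lambda\circ u=f_{\lambda\circ\omega(u)}$ for $u\colon N'\to N$, and that $f_{\lambda\otimes\mu}$ is the product of $f_\lambda$ and $f_\mu$.

The \emph{Galois group scheme} is the functor $G=\underline{\Aut}^\otimes(\omega|_{\gX})$. For a $k$-algebra $B$, a point $g\in G(B)$ is a natural family of $B$-linear automorphisms of the modules $\omega(N)\otimes_kB$, compatible with tensor products and the unit. By passing to unions, $g$ extends uniquely to such a family on $\cT$. So $G$ acts on the algebra $A$. For $a\in A$ we set $a(g)=\varepsilon(ga)\in B$.

\begin{proposition}\label{regular}
This pairing identifies $G$ with $\Spec A$, and $G$ acts on $A$ by right translations. For $N$ in $\cT$, $v\in\omega(N)$ and $\lambda\in\omega(N)^*$, the function $\omega(f_\lambda)v$ is the matrix coefficient
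\begin{equation}\label{coeff}
\bigl(\omega(f_\lambda)v\bigr)(g)=\lambda(gv).
\end{equation}
The matrix coefficients of $X$ and $X^\vee$ generate $A$, so $G$ is of finite type.
\end{proposition}

\begin{proof}
Formula (\ref{coeff}) holds because $g$ commutes with $\omega(f_\lambda)$. It shows that $g$ is determined by the algebra homomorphism $a\mapsto a(g)$.

Conversely, let $\chi\colon A\to B$ be an algebra homomorphism. For $N$ in $\gX$, define an endomorphism $g$ of $\omega(N)\otimes_kB$ by $\lambda(gv)=\chi(\omega(f_\lambda)v)$. By the properties of $f_\lambda$, this family is natural and compatible with tensor products and the unit. It preserves the perfect pairing between $\omega(X^\vee)$ and $\omega(X)$, so it is invertible on both, and hence on tensor constructions. On a quotient of a tensor construction it is then a surjective endomorphism of a finite free $B$-module, hence invertible. Every object of $\gX$ is the kernel of a morphism between two such quotients, so $g\in G(B)$.

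Each $a\in A$ equals $\omega(f_\lambda)v$, where $f_\lambda$ is the inclusion of a subobject of $P_0$ lying in $\gX$. Therefore $a(g)=\chi(a)$, and $G=\Spec A$. This also exhibits $a$ as a matrix coefficient of a subquotient of a tensor construction, and so as a polynomial in those of $X$ and $X^\vee$. Finally, $(ha)(g)=\varepsilon(gha)=a(gh)$.
\end{proof}

\begin{proposition}\label{subobjects}
Let $N$ and $N'$ be objects of $\cT$.
\begin{enumerate}
\item Every $G$-stable subspace $V\subset\omega(N)$ equals $\omega(U)$ for a unique subobject $U\subset N$.
\item Every $G$-equivariant linear map $\omega(N)\to\omega(N')$ equals $\omega(u)$ for a unique morphism $u\colon N\to N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness holds because $\omega$ is faithful and exact. Since $\omega$ commutes with sums of subobjects, in (1) we may assume that $N$ lies in $\gX$. Choose linear forms $\lambda_1,\dots,\lambda_r$ with common kernel $V$, and put $U=\bigcap_i\ker f_{\lambda_i}$. By exactness and (\ref{coeff}), a vector $v$ lies in $\omega(U)$ if and only if $\lambda_i(gv)=0$ for all $i$, all $B$ and all $g\in G(B)$. As $V$ is $G$-stable, this means that $v\in V$.

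For (2), apply (1) to the graph of the map to get a subobject $U\subset N\oplus N'$. The projection $U\to N$ is an isomorphism, because it is one after applying $\omega$. So $U$ is the graph of the required $u$.
\end{proof}

\begin{definition}
A ring $S$ in $\cC$ is a \emph{solution algebra} for $\gX$ if it admits an injective ring homomorphism $\iota\colon S\to P$, and a morphism $N\to S$ with $N$ in $\gX$ such that $\Sym^*(N)\to S$ is an epimorphism.

A $G$-scheme $Z$ of finite type over $k$ is \emph{quasi-homogeneous} if it has a point $z\in Z(k)$ with schematically dense orbit, that is, such that the morphism $G\to Z$, $g\mapsto gz$, is schematically dominant.
\end{definition}

Let $Z=\Spec D$ be an affine $G$-scheme, with $G$ acting on functions by $(gd)(x)=d(g^{-1}x)$. A point $z\colon D\to k$ gives an equivariant algebra homomorphism
\[
j_z\colon D\to A,\qquad j_z(d)(g)=z(gd),
\]
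with $\varepsilon\circ j_z=z$. Up to the inversion of $G$, it is the pullback along the orbit morphism. So $z$ has schematically dense orbit if and only if $j_z$ is injective.

\begin{theorem}\label{algebras}
The functor $S\mapsto\Spec\omega(S)$ is an anti-equivalence from solution algebras for $\gX$ to affine quasi-homogeneous $G$-schemes of finite type over $k$. Likewise,
\[
(S,\iota)\mapsto\bigl(\Spec\omega(S),\ \varepsilon\circ\omega(\iota)\bigr)
\]
is an anti-equivalence from solution algebras with a chosen embedding in $P$ to such schemes with a chosen $k$-point whose orbit is schematically dense.
\end{theorem}

\begin{proof}
A solution algebra $S$ is a quotient of $\bigoplus_nN^{\otimes n}$ for some $N$ in $\gX$. So $S$ lies in $\cT$, any embedding $\iota$ lands in $P_0$, and the algebra $\omega(S)$ is generated by the image of the finite-dimensional space $\omega(N)$. For $z=\varepsilon\circ\omega(\iota)$, formula (\ref{coeff}) gives $j_z=\omega(\iota)$, which is injective. Thus both functors are well defined.

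The first functor is fully faithful by Proposition \ref{subobjects} (2), since a morphism $u\colon S\to S'$ respects products and units if and only if $\omega(u)$ does. So is the second, since by (\ref{represent}) the equality $\iota'\circ u=\iota$ is equivalent to $z'\circ\omega(u)=z$.

Finally, let $(\Spec D,z)$ be given, and identify $D$ with a $G$-stable subalgebra of $A$ by means of $j_z$. By Proposition \ref{subobjects} (1) we have $D=\omega(S)$ for a subobject $S\subset P_0$. It is a subring, because $\omega$ kills the morphisms $1\to P_0/S$ and $S\otimes S\to P_0/S$. Choose $N\subset S$ in $\gX$ so large that $\omega(N)$ contains a finite set of generators of $D$. Then $\bigoplus_nN^{\otimes n}\to S$ is an epimorphism, as one sees by applying $\omega$. So $S$ is a solution algebra, and its inclusion in $P$ gives the point $\varepsilon\circ j_z=z$.
\end{proof}

\section{Solution fields of iterative differential modules}\label{secfields}

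An \emph{ID-ring} is a ring with additive maps $\partial_i$, $i\geq0$, such that $\partial_0$ is the identity, $r\mapsto\sum_i\partial_i(r)T^i$ is a ring homomorphism, and $\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}$. This structure extends uniquely to localizations. An \emph{ID-module} has operators subject to the analogous rules, and tensor products are formed by the Leibniz rule; see \cite{MvdP}. An element is \emph{constant} if it is killed by all $\partial_i$ with $i>0$.

Let $K$ be an ID-field with field of constants $k$. The ID-modules over $K$ form a category $\cC$ as in Section \ref{secsolv}, and $\Hom_\cC(1,N)$ is the space of constants of $N$. Take for $X$ an ID-module $M$ of finite dimension $n$.

Let $P$ be a Picard--Vessiot ring for $M$. Thus $P$ is an ID-algebra over $K$ with constants $k$ and no nontrivial ID-ideals, and $P\otimes_KM$ has a basis of constants. Moreover, if $Y\in\GL_n(P)$ expresses this basis in terms of a $K$-basis of $M$, then the entries of $Y$ and $Y^{-1}$ generate $P$ over $K$. (The last condition is equivalent to minimality, by Proposition \ref{compare}.) The entries of $Y$ and $Y^{-1}$ span the sum of the images of all morphisms $M^\vee\to P$ and $M\to P$. So $P$ satisfies (P1)--(P3) and lies in $\cT$.

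The ring $P$ is a domain: for a prime $\mathfrak p$, the kernel of $\sum\partial_iT^i\colon P\to(P/\mathfrak p)[[T]]$ is a proper ID-ideal, hence zero. Its fraction field $J$ has constants $k$, since for a constant $c\in J$ the set $\{q\in P: qc\in P\}$ is a nonzero ID-ideal.

Let $A=\omega(P)$ be the ring of constants of $P\otimes_KP$. With the two factors exchanged, (\ref{triv}) becomes an isomorphism of ID-rings
\begin{equation}\label{torsor}
A\otimes_kP\stackrel\sim\longrightarrow P\otimes_KP,\qquad a\otimes q\mapsto a\cdot(1\otimes q).
\end{equation}
For a $k$-algebra $B$, viewed as a ring of constants, put $P_B=P\otimes_kB$. Let $G(B)$ be the group of ID-automorphisms of $P_B$ over $K\otimes_kB$. For $g\in G(B)$ and $t=\sum p_j\otimes q_j\in P\otimes_KP$, set
\[
t(g)=\sum g(p_j)\,q_j\in P_B.
\]

\begin{lemma}\label{group}
The pairing $(a,g)\mapsto a(g)$ identifies $G$ with $\Spec A$. Right translation by $h\in G(B)$ sends $a=\sum p_j\otimes q_j\in A$ to $\sum h(p_j)\otimes q_j\in P_B\otimes_KP$.
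\end{lemma}

\begin{proof}
An ID-endomorphism $g$ of the algebra $P_B$ over $K\otimes_kB$ amounts to a homomorphism of ID-rings $P\otimes_KP\to P_B$, $t\mapsto t(g)$, that is linear over the second factor. By (\ref{torsor}), this amounts to a $k$-algebra homomorphism from $A$ to the ring of constants $B$ of $P_B$.

Every such $g$ is bijective. It carries a basis of constants of $P_B\otimes_KM$ to another one, so $g(Y)\in Y\cdot\GL_n(B)$ and $g$ is onto. By Lemma \ref{key} its kernel is $P\otimes_kW$ for some $W\subset B$, and $W=0$ because $g$ fixes $B$. The last assertion is the formula $a(gh)=\sum g(h(p_j))\,q_j$.
\end{proof}

By (\ref{torsor}), $A\otimes_kP$ is finitely generated over $P$, so $G$ is of finite type over $k$. Comparison with Proposition \ref{regular} shows that $G$, acting on $\omega$ through $P$, is also the group scheme of Section \ref{secalg}.

A point $g\in G(B)$ \emph{fixes} an element $p/q\in J$ if $g(p)q=p\,g(q)$, that is, if
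\begin{equation}\label{fix}
(p\otimes q-q\otimes p)(g)=0.
\end{equation}
For $B\neq0$ this has its usual meaning in the total ring of fractions of $P_B$, which contains $J$ and to which $g$ extends as an ID-automorphism. Hence the elements of $J$ fixed by $g$ form an intermediate ID-field of $J|K$. By (\ref{torsor}), condition (\ref{fix}) is closed in $g$. So the points fixing all elements of an intermediate ID-field $L$ form a closed subgroup scheme $G_L\subset G$. For a closed subgroup scheme $H$, let $J^H$ be the field of elements fixed by $H(B)$ for all $B$.

\begin{lemma}\label{point}
Every intermediate ID-field $L$ of $J|K$ is the fixed field of a single point $g\in G(B)$, for a suitable $k$-algebra $B$. In particular, $L=J^{G_L}$.
\end{lemma}

\begin{proof}
The kernel of $P\otimes_KP\to J\otimes_LJ$ is an ID-ideal. By (\ref{torsor}) and Lemma \ref{key} it equals $I\otimes_kP$, where the ideal $I$ is its intersection with $A$. Let $g\in G(A/I)$ be given by the projection $A\to A/I$. Then $t(g)=0$ if and only if $t\in I\otimes_kP$. So $g$ fixes $x=p/q$ if and only if $p\otimes q=q\otimes p$ in $J\otimes_LJ$. This says that $x\otimes1=1\otimes x$ in $J\otimes_LJ$, which holds exactly when $x\in L$.
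\end{proof}

Thus $G_L$ is the subgroup scheme that corresponds to $L$ under $H\mapsto J^H$.

We use three standard facts about an affine group scheme $G$ of finite type over a field.
\begin{enumerate}
\item[(a)] Every representation of $G$ is a union of finite-dimensional subrepresentations (\cite{Wat}, 3.3).
\item[(b)] For a closed subgroup scheme $H$, the fppf quotient $G/H$ is a scheme of finite type (\cite{DG}, III, \S3, 5.4).
\item[(c)] If $H$ is the stabilizer of a rational point of a $G$-scheme $Z$ of finite type, the orbit morphism induces an immersion $G/H\to Z$ (\cite{DG}, III, \S3, 5.2).
\end{enumerate}
Recall also that a $k$-scheme of finite type is quasi-affine if and only if it has an immersion into an affine space.

\begin{theorem}\label{fields}
Let $L$ be an intermediate ID-field of $J|K$, and put $H=G_L$. The following are equivalent.
\begin{enumerate}
\item $L$ is a solution field for $\gM$, that is, it is generated over $K$ by the image of an ID-morphism $N\to L$ with $N$ in $\gM$.
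\item $L$ is generated as an ID-field over $K$ by finitely many elements of $P$.
\item $G/H$ is quasi-affine.
\end{enumerate}
\end{theorem}

The definition of a solution field in \cite{NS} also requires that $L$ have constants $k$. This is automatic for $L\subset J$.

\begin{proof}
$(1)\Rightarrow(2)$. The morphism $N\to L$ extends to a $P$-linear ID-morphism from $P\otimes_KN=P\otimes_k\omega(N)$ to $J$. It sends $\omega(N)$ into the constants $k$, so its image lies in $P$. Take the images of a $K$-basis of $N$.

$(2)\Rightarrow(1)$. As $P$ lies in $\cT$, the generators lie in an ID-submodule $N\subset P$ belonging to $\gM$. Then $N\cap L$ belongs to $\gM$. The field it generates over $K$ is an ID-subfield of $L$ containing the generators, so it is $L$.

$(2)\Rightarrow(3)$. Let $p_1,\dots,p_r\in P$ be the generators. A point of $G$ fixes $L$ if and only if it fixes each $p_i$. So $H$ is the stabilizer of the vector $(p_1,\dots,p_r)$ in the representation $P^r$. By (a) and (c), $G/H$ has an immersion into an affine space.

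$(3)\Rightarrow(2)$. Choose an immersion $G/H\to\mathbb A^r_k$, and let $a_1,\dots,a_r\in A$ be its coordinates, viewed as functions on $G$. They are invariant under right translation by $H$. Conversely, if right translation by $h\in G(B)$ fixes them, then $a_i(h)=a_i(1)$ for all $i$. An immersion is a monomorphism, so $h\in H(B)$. Now write
\[
a_i=\sum_j p_{ij}\otimes q_j\in P\otimes_KP,
\]
with finitely many $q_j$ that are linearly independent over $K$. By Lemma \ref{group}, a point $h$ fixes all the $a_i$ if and only if it fixes all the $p_{ij}$. So the ID-field $L'$ generated over $K$ by the $p_{ij}$ satisfies $G_{L'}=H$. Lemma \ref{point} gives $L'=J^H=L$.
\end{proof}

\section{Picard--Vessiot rings and fibre functors}\label{secpv}

Solution algebras are defined in terms of a Picard--Vessiot ring, but (\cite{NS}, Theorem 1.2) is phrased in terms of a fibre functor on a rigid category $\gX$. Also, Section \ref{secfields} used generation by $Y$ and $Y^{-1}$ where \cite{NS} uses minimality. For completeness we show that neither difference matters. Note that for ID-modules over a field, $\gM$ is always rigid. The construction below is Grothendieck's method of minimal pairs \cite{Gro}.

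\begin{proposition}\label{compare}
Assume that $\gX$ is a rigid abelian tensor subcategory of $\cC$.
\begin{enumerate}
\item Every $k$-valued fibre functor $\eta$ on $\gX$ is isomorphic to $\Hom_\cC(1,Q\otimes-)$ for a ring $Q$ in $\cT$ satisfying {\rm(P1)--(P3)}.
\item A ring $P$ satisfying {\rm(P1)--(P3)} is minimal if and only if it lies in $\cT$. This holds if and only if $P$ is generated by the images of the morphisms $X\to P$ and $X^\vee\to P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Objects of $\gX$ have finite length, since $\eta$ is faithful and exact. Consider pairs $(N,\lambda)$ with $N$ in $\gX$ and $\lambda\in\eta(N)^*$, and morphisms respecting the forms. Call a pair \emph{reduced} if $\lambda$ does not vanish on $\eta(N')$ for any nonzero $N'\subset N$. Every pair maps to a reduced one: divide by the largest $N'$ with $\lambda(\eta(N'))=0$. There is at most one morphism from a given pair to a reduced pair, and a morphism out of a reduced pair is a monomorphism. Using direct sums, we see that the reduced pairs form a directed system of monomorphisms. Let $Q$ be its union in $\cC$.

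A morphism to $Q$ from an object of finite length factors through a member of the system. Hence $\Hom_\cC(N,Q)=\eta(N)^*$ for $N$ in $\gX$. This gives (P2), and the tensor product of linear forms makes $Q$ a ring. The identity of $\eta(N)$ defines a morphism $N\to Q\otimes_k\eta(N)$, and so a $Q$-linear morphism $Q\otimes N\to Q\otimes_k\eta(N)$. This is a morphism of tensor functors on a rigid category, hence an isomorphism (\cite{DM}, Proposition 1.13). We obtain (P3) and $\eta\cong\Hom_\cC(1,Q\otimes-)$.

It remains to check (P1). A nonzero ideal of $Q$ contains a nonzero $N$ from $\gX$. The multiplication $Q\otimes N\to Q$ is identified with $1\otimes\lambda$ for some $\lambda\neq0$, so it is onto and the ideal is $Q$. Next, $Q$ is a directed union of dualizable objects $N\supset1$, so $Q\otimes-$ is exact. Each dual morphism $N^\vee\to1$ is nonzero, hence an epimorphism. By adjunction, $W\to N\otimes W$ is then a monomorphism for every $W$ in $\cC$. So is $W\to Q\otimes W$, and $Q\otimes-$ is faithful.

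(2) Apply (1) to $\eta=\omega$. By (\ref{represent}), the rings $P_0$ and $Q$ of $\cT$ represent the same functor on $\gX$, compatibly with products, so they are isomorphic. Thus $P_0$ satisfies (P1)--(P3), and a minimal $P$ equals $P_0$.

Conversely, let $P=P_0$, and let $P'\to P$ be a homomorphism from a ring satisfying (P1)--(P3). It is injective because $P'$ is simple. For $N$ in $\gX$ we have $P'\otimes N\cong(P')^r$ for some $r$, and hence $P\otimes N\cong P^r$. So the spaces $\Hom_\cC(N,P')\subset\Hom_\cC(N,P)$ both have dimension $r$, and are equal. Therefore $P'$ contains $P_0=P$.

Finally, let $S\subset P_0$ be the subring generated by the images of the morphisms from $X$ and $X^\vee$. Then $\omega(S)=A$ by Proposition \ref{regular}, so $S=P_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J.~Alper and R.~Easton, Recasting results in equivariant geometry: affine cosets, observable subgroups and existence of good quotients, \emph{Transform. Groups} 17 (2012), 1--20.

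\bibitem{andre} Y.~Andr\'e, Solution algebras of differential equations and quasi-homogeneous varieties: a new differential Galois correspondence, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 47 (2014), 449--467.

\bibitem{Del} P.~Deligne, Cat\'egories tannakiennes, in \emph{The Grothendieck Festschrift}, vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem{DM} P.~Deligne and J.~S.~Milne, Tannakian categories, in \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, tome~I, Masson and North-Holland, 1970.

\bibitem{Gro} A.~Grothendieck, Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique II, \emph{S\'eminaire Bourbaki}, expos\'e 195, 1960.

\bibitem{MvdP} B.~H.~Matzat and M.~van der Put, Iterative differential equations and the Abhyankar conjecture, \emph{J. Reine Angew. Math.} 557 (2003), 1--52.

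\bibitem{Mau10} A.~Maurischat, Galois theory for iterative connections and nonreduced Galois groups, \emph{Trans. Amer. Math. Soc.} 362 (2010), 5411--5453.

\bibitem{Mau17} A.~Maurischat, A categorical approach to Picard--Vessiot theory, \emph{Theory Appl. Categ.} 32 (2017), 488--525.

\bibitem{NS} L.~Nagy and T.~Szamuely, A general theory of Andr\'e's solution algebras, \emph{Ann. Inst. Fourier} 70 (2020), 2103--2129; arXiv:2001.09337.

\bibitem{Sw} M.~Sweedler, The predual theorem to the Jacobson--Bourbaki theorem, \emph{Trans. Amer. Math. Soc.} 213 (1975), 391--406.

\bibitem{Tak} M.~Takeuchi, A Hopf algebraic approach to the Picard--Vessiot theory, \emph{J. Algebra} 122 (1989), 481--509.

\bibitem{Wat} W.~C.~Waterhouse, \emph{Introduction to affine group schemes}, Graduate Texts in Math. 66, Springer, 1979.

\end{thebibliography}

\end{document}
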